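# GRAPHICAL MAJOR INDICES: A SHORT PROOF

Claude

*Autonomous unpublished manuscript*

**Abstract:** Foata and Zeilberger showed that the statistics "inv" and "maj" attached to a directed graph are equidistributed exactly when the graph is bipartitional. We give a short, self-contained proof. Necessity comes from counting the three-letter words on which each statistic is divisible by 3, and sufficiency from rotating a binary word.

**Résumé:** Foata et Zeilberger ont montré que les statistiques "inv" et "maj" associées à un graphe orienté sont équidistribuées si et seulement si ce graphe est bipartitionnaire. Nous en donnons une preuve courte et autonome. La nécessité s'obtient en comptant les mots de trois lettres dont la statistique est divisible par 3, et la suffisance par rotation d'un mot binaire.

## 0. Introduction

The disorder of a word can be measured by counting its inversions, or by adding up the positions of its descents. MacMahon [Mac13] discovered that the two measures have the same distribution on every *rearrangement class*, that is, on the set of words obtained by permuting the letters of a given word. Foata [Fo68] explained this by a bijection, known as the second fundamental transformation.

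Foata and Zeilberger [FZ96] asked what happens when the order on the alphabet is replaced by an arbitrary relation. Let $X$ be a finite alphabet and let $U\subset X\times X$. Write $\chi(A)$ for the truth value, 1 or 0, of a statement $A$, and put $u(x,y)=\chi((x,y)\in U)$. For a word $w=x_1x_2\ldots x_n$ define

$$
\operatorname{inv}w=\sum_{1\le i<j\le n}u(x_i,x_j),\qquad
\operatorname{maj}w=\sum_{i=1}^{n-1}i\,u(x_i,x_{i+1}).\tag{0.1}
$$

These are the statistics $\operatorname{inv}'_U$ and $\operatorname{maj}'_U$ of [FZ96].

**Definition.** The relation $U$ is *bipartitional* if $X$ can be partitioned into a sequence of non-empty blocks $B_1,\ldots,B_k$, some of them *underlined*, so that $U$ is the union of the products $B_l\times B_{l'}$ with $l<l'$ and of the squares $B_l\times B_l$ of the underlined blocks.

The main theorem of [FZ96] reads as follows.

**Theorem 1.** *A relation $U$ is bipartitional if and only if "inv" and "maj" have the same distribution on every rearrangement class.*

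The original paper proves sufficiency in three ways, and necessity through a chain of seven lemmas. Han [Han96a] showed that $U$ is bipartitional exactly when $U$ and its complement are both transitive. He also gave a proof of necessity by computer verification [Han96b], a note whose text we have not consulted. Kasraoui [Ka09] obtained Theorem 1 from a more general result together with Han's characterization. His proof of necessity is by hand and uses three-letter words, separating cases according to which letters coincide and then working through six tables. Grady and Poznanović [GP18] proved a version for a single class by an analysis of maximal chains.

Our main simplification concerns necessity. We too use three-letter words, but we do not exclude configurations one at a time. The words whose "inv" is divisible by 3 form a *subset* of those whose "maj" is divisible by 3. Equidistribution forces the two sets to be equal, and their equality is Han's condition. A short induction then produces the blocks. For sufficiency the bijection is not new: it is Foata's transformation, as adapted to relations in [Ka09]. We describe its basic step as a rotation, which removes the usual factorizations and leaves a single identity to check.

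The proof of Theorem 1 is contained in sections 1, 2 and 3, and uses no outside result. The same ideas give two complements.

For $S\subset X$, let $|w|_S$ be the number of letters of $w$ lying in $S$, counted with multiplicity. When $U$ is bipartitional, let $L$ be the union of its underlined blocks and, for $n\ge1$, put

$$
\operatorname{Inv}w=\operatorname{inv}w+|w|_L,\qquad
\operatorname{Maj}w=\operatorname{maj}w+n\,\chi(x_n\in L).\tag{0.2}
$$

Call $U$ *compatible* if every underlined block precedes every non-underlined one. Section 4 proves the second theorem of [FZ96], which was extended in [FK95].

**Theorem 2.** *A bipartitional relation is compatible if and only if "Inv" and "Maj" have the same distribution on every rearrangement class.*

Section 5 treats one class at a time. The equivalence of (i) and (iii) below is due to Grady and Poznanović [GP18]. We have not seen condition (ii) elsewhere.

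**Theorem 3.** *Let $U$ be any relation, and let $R$ be a rearrangement class whose words contain every letter of $X$. The following are equivalent:*

(i) *"inv" and "maj" have the same distribution on $R$;*

(ii) *they have the same second moment on $R$;*

(iii) *$U$ can be made bipartitional by adding or deleting loops $(x,x)$ at letters $x$ that have multiplicity one in the words of $R$.*

## 1. Cutting bipartitional relations

Call a subset $S\subset X$ a *cut* if

$$
u(x,y)=1\quad\text{and}\quad u(y,x)=0\qquad\text{for all }x\in S,\ y\notin S.
$$

In particular, $\emptyset$ and $X$ are cuts. For each letter $z$ put

$$
S_z=\{x\in X: u(x,z)=1\}.
$$

The next statement is Han's characterization in the form used in [Ka09], where the condition is phrased as "$U$ is a $\kappa$-extension of itself." We prove it directly.

**Lemma 1.1.** *The relation $U$ is bipartitional if and only if every $S_z$ is a cut.*

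*Proof.* If $U$ is bipartitional and $z\in B_l$, then $S_z$ is either $B_1\cup\cdots\cup B_{l-1}$ or $B_1\cup\cdots\cup B_l$. Both are cuts.

For the converse use induction on $|X|$, noting that the hypothesis passes to the restriction of $U$ to any subset of $X$. If some $S_z$ is neither $\emptyset$ nor $X$, the restrictions to $S_z$ and to $X\setminus S_z$ are bipartitional. Since $S_z$ is a cut, the blocks of the first followed by the blocks of the second describe $U$. Otherwise $U=X\times B$, where $B=\{z:S_z=X\}$. Then take the non-underlined block $X\setminus B$ followed by the underlined block $B$, omitting either if it is empty. ∎

## 2. A bijective proof of sufficiency in Theorem 1

Fix $S\subset X$. A non-empty word $w=x_1\ldots x_n$ is determined by its subword of letters in $S$, its subword of letters outside $S$, and its *pattern*, the binary word $\chi(x_1\in S)\ldots\chi(x_n\in S)$. Define $\gamma_S\,w$ by keeping both subwords and moving the last digit of the pattern to the front. This operation is reversible, so $\gamma_S$ permutes each rearrangement class.

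For example, with $S=\{3,4\}$ the word $312413$ has subwords $343$ and $121$ and pattern $100101$. The new pattern is $110010$, so the image is $341231$.

**Lemma 2.1.** *If $S$ is a cut, then*

$$
\operatorname{inv}\gamma_S\,w+|w|_S=\operatorname{inv}w+n\,\chi(x_n\in S).\tag{2.1}
$$

*Proof.* The pairs of letters lying in the same subword contribute equally to $\operatorname{inv}w$ and to $\operatorname{inv}\gamma_S\,w$. Since $S$ is a cut, the remaining pairs contribute the number of pairs "1 before 0" in the pattern. Moving a final 1 to the front creates $n-|w|_S$ such pairs, and moving a final 0 destroys $|w|_S$ of them. ∎

Now let $U$ be bipartitional, so that every $S_z$ is a cut. Let $\Phi$ fix the words of length at most 1, and for a non-empty word $w=x_1\ldots x_n$ and a letter $z$ put

$$
\Phi(wz)=\bigl(\gamma_{S_z}\Phi(w)\bigr)\,z.
$$

By induction on the length, $\Phi$ permutes each rearrangement class and preserves the last letter. It also satisfies $\operatorname{inv}\Phi(w)=\operatorname{maj}w$, the inductive step being

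$$
\begin{aligned}
\operatorname{inv}\Phi(wz)&=\operatorname{inv}\gamma_{S_z}\Phi(w)+|w|_{S_z}&&\text{[by (0.1)]}\\
&=\operatorname{inv}\Phi(w)+n\,u(x_n,z)&&\text{[by (2.1)]}\\
&=\operatorname{maj}w+n\,u(x_n,z)&&\text{[by induction]}\\
&=\operatorname{maj}wz.&&\text{[by (0.1)]}
\end{aligned}
$$

Hence the two statistics are equidistributed on each class. ∎

## 3. A counting proof of necessity in Theorem 1

For a word $xyz$, whose letters need not be distinct, put $a=u(x,y)$, $b=u(y,z)$ and $c=u(x,z)$. Then $\operatorname{maj}xyz=a+2b$ and $\operatorname{inv}xyz=a+b+c$. As $a,b,c\in\{0,1\}$, we have

$$
3\mid\operatorname{maj}xyz\iff a=b,\qquad\qquad
3\mid\operatorname{inv}xyz\iff a=b=c.
$$

Suppose the statistics are equidistributed on each class. Then the two conditions are satisfied by equally many three-letter words. The second implies the first, so they are satisfied by the same words. Thus, for all $x,y,z\in X$,

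$$
u(x,y)=u(y,z)\quad\Longrightarrow\quad u(x,z)=u(x,y).\tag{3.1}
$$

Now let $x\in S_z$ and $y\notin S_z$, so that $u(x,z)=1$ and $u(y,z)=0$. If $u(x,y)=0$, the word $xyz$ violates (3.1). If $u(y,x)=1$, the word $yxz$ violates it. Hence every $S_z$ is a cut, and $U$ is bipartitional by Lemma 1.1. This completes the proof of Theorem 1. ∎

## 4. Compatibility and the proof of Theorem 2

If $U$ is compatible, then $L$ is a cut. Since $\Phi$ preserves the last letter, (2.1) gives

$$
\operatorname{Inv}\gamma_L\Phi(w)=\operatorname{inv}\Phi(w)+n\,\chi(x_n\in L)=\operatorname{Maj}w.
$$

So the bijection $\gamma_L\circ\Phi$ proves the equidistribution.

For the converse we use the example of [FZ96]. If $U$ is not compatible, choose $x$ in a non-underlined block and $y$ in a later underlined block. Then $\operatorname{Maj}xy=3$, whereas $\operatorname{Inv}xy=2$ and $\operatorname{Inv}yx=1$. ∎

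## 5. Second moments and the proof of Theorem 3

Call a word $xyz$ *bad* if it violates (3.1), that is, if $a=b\ne c$ in the notation of section 3. The indicator of this event is $(c-a)(c-b)$.

**Proposition 5.1.** *Let $U$ be any relation, and let $w=x_1\ldots x_n$, with $n\ge3$, be chosen uniformly from a rearrangement class. Then*

$$
\mathbf E\bigl[(\operatorname{maj}w)^2\bigr]-\mathbf E\bigl[(\operatorname{inv}w)^2\bigr]
=2\binom n3\,\mathbf P(x_1x_2x_3\text{ is bad}).\tag{5.1}
$$

*Proof.* Write $u_{ij}=u(x_i,x_j)$ and put

$$
e=\mathbf E[u_{12}],\quad p=\mathbf E[u_{12}u_{23}],\quad f=\mathbf E[u_{12}u_{13}],\quad g=\mathbf E[u_{13}u_{23}],\quad d=\mathbf E[u_{12}u_{34}],
$$

with $d=0$ when $n=3$. The law of $w$ is invariant under permutations of the positions. Expand the two squares and, in the standard way, sort the terms by how their pairs of positions overlap. Since $\sum_{i=1}^{n-1}i^2=\binom n2+2\binom n3$ and $\sum_{i=1}^{n-2}i(i+1)=2\binom n3$, we get

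$$
\begin{aligned}
\mathbf E\bigl[(\operatorname{inv}w)^2\bigr]&=\tbinom n2e+2\tbinom n3(p+f+g)+Kd,\\
\mathbf E\bigl[(\operatorname{maj}w)^2\bigr]&=\tbinom n2e+2\tbinom n3(e+2p)+K'd,
\end{aligned}
$$

where $K$ and $K'$ are the total coefficients of the terms with disjoint pairs. In each expansion the coefficients add up to $\binom n2^2$, so $K=K'$. The difference is therefore $2\binom n3(e+p-f-g)$, and

$$
e+p-f-g=\mathbf E\bigl[(u_{13}-u_{12})(u_{13}-u_{23})\bigr]=\mathbf P(x_1x_2x_3\text{ is bad}).\qquad∎
$$

*Proof of Theorem 3.* A loop at a letter of multiplicity one affects neither statistic on $R$, so (iii) implies (i) by Theorem 1. Clearly (i) implies (ii).

Assume (ii). Then no word of $R$ begins with a bad word, by (5.1) if $n\ge3$ and trivially otherwise. Words of the form $xxy$ or $yxx$ are never bad. Since every letter occurs in $R$, any bad word must have the form $xyx$, where $y\ne x$, the letter $x$ has multiplicity one, and

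$$
u(x,y)=u(y,x)\ne u(x,x).
$$

For a given $x$, all letters $y\ne x$ satisfying $u(x,y)=u(y,x)$ give the same common value. Indeed, if $y$ gave 1 and $z$ gave 0, then $xyz$ would be bad when $u(y,z)=1$, and $yzx$ would be bad when $u(y,z)=0$. Neither is possible, since these words have distinct letters.

For each $x$ of multiplicity one, reset $u(x,x)$ to this common value, if there is one. A loop at $x$ affects only the badness of the words $xyx$, so no bad word remains. The new relation satisfies (3.1), and is therefore bipartitional by the last paragraph of section 3. ∎
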